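\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\sU}{\mathsf U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Steady Prandtl-Type Expansion with Arbitrary Suction]{Validity and Failure of Steady Prandtl-Type Expansion\\ in the Half-Plane with Arbitrary Suction}
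\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Prandtl-type expansion for steady two-dimensional Navier--Stokes flow in the half-plane is studied under suction of arbitrary positive strength. It was previously known when the suction dominates the tangential flow. We prove it, with the optimal error and with local uniqueness, for boundary layers of any amplitude without backflow. In particular, no size condition is needed at a fixed wall. More generally, it holds when no frozen layer carries a stationary Orr--Sommerfeld mode. The unconditional statement is false: for some smooth data with arbitrarily weak backflow, there is no solution near the expansion. The proofs rest on two ideas: (1) uniform H\"older estimates with exponentially weighted vorticity reduce the problem to an ordinary differential equation, which is treated by exact identities; (2) a stationary Tollmien--Schlichting wave makes the Fredholm index of the linearized problem negative.
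\end{abstract}

\maketitle

\section{Introduction}
We consider a steady viscous flow $U^\epsilon=(u^\epsilon,v^\epsilon)$ above a porous wall, in $\Omega=\{(x,y)\in\R^2:y>0\}$:
\begin{equation}\label{nse}
\begin{cases}
U^\epsilon\cdot\nabla U^\epsilon+\nabla p^\epsilon=\epsilon\Delta U^\epsilon,\qquad \nabla\cdot U^\epsilon=0,\\
U^\epsilon(x,0)=(\beta(x),-\alpha(x)).
\end{cases}
\end{equation}
The wall slides with speed $\beta$ and removes fluid with speed $\alpha>0$. The expected limit as $\epsilon\to0$ is an Euler flow $U^0=(u^0,v^0)$:
\begin{equation}\label{ee}
U^0\cdot\nabla U^0+\nabla p^0=0,\qquad \nabla\cdot U^0=0,\qquad v^0(x,0)=-\alpha(x).
\end{equation}
Write $u_e(x)=u^0(x,0)$ and $\eta=\beta-u_e$. Correcting the mismatch $\eta$ by a boundary layer gives the Prandtl-type approximation
\begin{equation*}
U_P^\epsilon=U^0+\bigl(\eta(x)e^{-\alpha(x)y/\epsilon},\,0\bigr).
\end{equation*}
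For constant data, $U^\epsilon_P$ is an exact solution, the asymptotic suction profile, however small $\alpha>0$ is. For variable data, the question is whether \eqref{nse} has a solution close to $U_P^\epsilon$.

At impermeable walls, steady Prandtl expansions were justified by Guo and Nguyen \cite{GN} on a short moving plate and by Guo and Iyer \cite{GI} on a short fixed plate. Gao and Zhang \cite{GZ} treated longer plates for concave profiles, and Iyer and Masmoudi \cite{IM} treated a half-line near the Blasius flow. Periodic perturbations of shear layers were studied through the Orr--Sommerfeld equation by G\'erard-Varet and Maekawa \cite{GM} and by Chen, Wu, and Zhang \cite{CWZ1}.

At permeable walls, the unsteady inviscid limit was established by Temam and Wang \cite{TW}. For compressible flows, large noncharacteristic layers are governed by an Evans function condition; see \cite{GMWZ}. The stability of the asymptotic suction profile is a classical subject \cite{DR,Hocking,Mik}, and Li and Wang \cite{LW} recently proved its downstream stability for the Prandtl equations.

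The closest earlier work is that of Mazzucato, Wang, Wang, Wang, and Wei \cite{MWWWW}. For $s>9/2$ and a constant $\alpha_0>0$, they assume
\begin{equation}\label{oldreg}
\alpha-\alpha_0\in H^s(\R),\qquad \beta\in L^\infty(\R),\qquad \beta'\in H^{s-1}(\R),
\end{equation}
together with the strong suction condition
\begin{equation}\label{strong}
-v^0\geq\lambda_0,\qquad \lambda_0-\tfrac12\sqrt{\lambda_0^2+(\|u^0\|_{L^\infty}+\|\eta\|_{L^\infty})^2}>\|y\nabla U^0\|_{L^\infty}+\|\eta\|_{L^\infty}.
\end{equation}
They construct a solution with $\|U^\epsilon-U_P^\epsilon\|_{L^\infty}\le C\epsilon$, and leave its uniqueness open. Condition \eqref{strong} forces $\|\eta\|_{L^\infty}<\lambda_0/2$, so the layer is weak compared with the suction. One would like to replace \eqref{strong} by $\inf\alpha>0$ alone. We show that this is possible in the absence of backflow, and impossible in general.

We assume that, for some $0<\gamma<1$ and $\lambda_0>0$,
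\begin{equation}\label{reg}
U^0\in C^{4,\gamma}(\overline\Omega)\text{ solves \eqref{ee} and is irrotational},\qquad \beta\in C^{4,\gamma}(\R),\qquad \alpha\ge\lambda_0 .
\end{equation}
A \emph{solution} of \eqref{nse} means a bounded weak solution in $H^1_{\rm loc}(\overline\Omega)$. The far-field condition is
\begin{equation}\label{far}
\lim_{y\to\infty}(U^\epsilon-U^0)(x,y)=0\quad\text{for every }x.
\end{equation}
For $\sigma=(\sigma_w,\sigma_e)$, let $\sU(z)=\sigma_e+(\sigma_w-\sigma_e)e^{-z}$, and consider the stationary Orr--Sommerfeld equation with suction on $z>0$:
\begin{equation}\label{OS}
\omega''+\omega'-k^2\omega=ik(\sU\omega-\sU''\phi),\qquad \omega=\phi''-k^2\phi .
\end{equation}
The \emph{resonant set} $\Sigma\subset\R^2$ consists of those $\sigma$ for which \eqref{OS} has, for some $k>0$, a nonzero bounded solution with $\phi(0)=\phi'(0)=0$. Our two main results are the following.

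\begin{theorem}\label{thm1}
Assume \eqref{reg}, and assume that at each $x\in\R$
\begin{equation}\label{explicit}
\beta(x)u_e(x)\ge0\qquad\text{or}\qquad |\eta(x)|\le7\alpha(x).
\end{equation}
Then there are $C,\delta>0$ such that, for all sufficiently small $\epsilon>0$, problem \eqref{nse}, \eqref{far} has a solution with
\begin{equation*}
\|U^\epsilon-U_P^\epsilon\|_{C(\overline\Omega)}\le C\epsilon .
\end{equation*}
It is the only solution of \eqref{nse}, \eqref{far} with $\|U^\epsilon-U_P^\epsilon\|_{L^\infty}\le\delta$. The same conclusions hold if \eqref{explicit} is replaced by the weaker condition
\begin{equation}\label{nonres}
\overline{\{(\beta(x),u_e(x))/\alpha(x):x\in\R\}}\cap\Sigma=\emptyset .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
For every $\tau>0$ there exist $\delta>0$ and smooth data satisfying \eqref{reg}, with
\begin{equation*}
\alpha-1\in C_c^\infty(\R),\qquad \beta'\in C_c^\infty(\R),\qquad u_e>0,\qquad \beta\ge-\tau u_e,
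\end{equation*}
such that the following hold.
\begin{enumerate}
\item For no $\epsilon\in(0,1]$ does \eqref{nse}, \eqref{far} have a solution with $\|U^\epsilon-U_P^\epsilon\|_{L^\infty}\le\delta$.
\item For $\epsilon=1/n$, $n\in\mathbb N$, there is no such solution even if \eqref{far} is dropped.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item At a fixed wall, $\beta=0$, condition \eqref{explicit} always holds. The expansion is then valid for every flow satisfying \eqref{reg}.
\item Theorem \ref{thm1} contains the theorem of \cite{MWWWW}. Their Euler flows are Poisson and conjugate Poisson integrals of $\alpha-\alpha_0$, up to constants \cite[Lemma 2.1]{MWWWW}. Hence \eqref{oldreg} and \eqref{strong} imply \eqref{reg} and \eqref{explicit}. We need no decay in $x$, so periodic data are also covered.
\item The rate $\epsilon$ is optimal unless $\eta/\alpha$ is constant, and irrotationality is necessary; see Remark \ref{rem-opt}.
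\item The data in Theorem \ref{thm2} satisfy \eqref{oldreg}. Since $\tau$ is arbitrary, the sign condition in \eqref{explicit} is sharp.
\item We do not determine $\Sigma$ exactly, nor the outcome for all data that meet it. The constant $7$ is not claimed to be optimal. Computations place the first neutral modes near $|\eta|/\alpha=5.4\times10^4$ \cite{Hocking}; we do not use this.
\end{enumerate}
\end{remark}

The proofs have four parts.

(i) We rescale both variables by $\epsilon$ and work with bounded stream functions whose vorticity decays exponentially away from the wall. The suction gives a maximum principle for this vorticity, whatever the size of the Euler flow. A compactness argument of limit-operator type \cite{RRS} then reduces the uniform invertibility of the linearized problem to \eqref{nonres}.

(ii) We exclude resonance by two identities. The first comes from integrating \eqref{OS} once and testing with $e^z(\bar\phi'+k\bar\phi)$. The second uses the multiplier $\bar\phi/\sU$, which is due to Gao and Zhang \cite{GZ} and builds on the quotient estimates of \cite{GN,GI}.

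(iii) On a wall moving slowly upstream, a Tollmien--Schlichting wave can be stationary. Without suction, unstable waves of this type were constructed by Grenier, Guo, and Nguyen \cite{GGN}, and neutral ones by Chen, Wu, and Zhang \cite{CWZ2}. We borrow their splitting into slow and fast modes, and the classical device of passing below the critical point in the complex plane \cite{DR}. What we need is a winding number over all wave numbers, and we compute it without Airy functions.

(iv) This winding number makes the index of the linearized problem equal to $-2$ when $\beta$ joins two suitable constants. A transversality argument in the spirit of Smale \cite{Smale} then shows that generic data admit no nearby solution.

\medskip
Section 2 constructs the approximate solution. Section 3 treats \eqref{OS}, Section 4 the linear problem, and Section 5 the nonlinear problem. The theorems are proved in Section 6.

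\medskip
\textbf{Notation}: $C^{j,\gamma}$ denotes the H\"older space of functions that are bounded together with their derivatives up to order $j$. Local convergence means uniform convergence on compact subsets of $\overline\Omega$ or $\R$. Integrals in one variable are over $(0,\infty)$, and those in the Fourier variable $\xi$ are over $\R$. The constant $C$ does not depend on $\epsilon$.

\section{Approximate Solution}

\subsection{Scaled equations}
Set $(X,z)=(x,y)/\epsilon$. From now on $\nabla$ and $\Delta$ act in $(X,z)$, and $\nabla^\perp=(\partial_z,-\partial_X)$. Let $\Psi^0(x,y)$ be the harmonic function with $U^0=(\Psi^0_y,-\Psi^0_x)$. With $U^\epsilon=\nabla^\perp\Psi$, problem \eqref{nse} is equivalent to
\begin{equation}\label{scaled}
\Delta^2\Psi-\nabla^\perp\Psi\cdot\nabla\Delta\Psi=0,\qquad \Psi(X,0)=\epsilon^{-1}\Psi^0(\epsilon X,0),\qquad \Psi_z(X,0)=\beta(\epsilon X).
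\end{equation}
Put $\kappa=\lambda_0/4$. Since $v^0$ is bounded and harmonic, $v^0\le-4\kappa$ in $\Omega$. We use the Banach spaces $\cX$ and $\cF$ of functions on $\overline\Omega$ with norms
\begin{equation*}
\|\phi\|_{\cX}=\|\phi\|_{C^{4,\gamma}}+\|e^{\kappa z}\Delta\phi\|_{C^{2,\gamma}},\qquad \|F\|_{\cF}=\|e^{\kappa z}F\|_{C^{0,\gamma}} .
\end{equation*}
The interior gradient estimate on balls of radius $z/2$ gives
\begin{equation}\label{graddecay}
|\nabla\phi(X,z)|\le C(1+z)^{-1}\|\phi\|_\cX .
\end{equation}

\subsection{Construction and residual}
Let $G\in C^{4,\gamma}(\overline\Omega)$ be the Poisson extension of $\eta/\alpha$, and define
\begin{equation*}
\Psi^a=\epsilon^{-1}\Psi^0(\epsilon X,\epsilon z)+G(\epsilon X,\epsilon z)+\Theta,\qquad \Theta=-\frac{\eta(\epsilon X)}{\alpha(\epsilon X)}e^{-\alpha(\epsilon X)z},\qquad U^a=\nabla^\perp\Psi^a.
\end{equation*}

\begin{proposition}\label{approx}
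The function $\Psi^a$ satisfies the first boundary condition in \eqref{scaled}, and $\Psi^a_z(X,0)=\beta(\epsilon X)+\epsilon G_y(\epsilon X,0)$. The residual $\mathcal R=\Delta^2\Psi^a-U^a\cdot\nabla\Delta\Psi^a$ satisfies
\begin{equation*}
\|\mathcal R\|_\cF+\|U^a-U^\epsilon_P\|_{L^\infty}\le C\epsilon .
\end{equation*}
\end{proposition}

\begin{proof}
The boundary values and the bound on $U^a-U_P^\epsilon$ follow by differentiation. We have $\Delta\Psi^a=\Delta\Theta$. Each term of $\mathcal R$ that contains an $X$-derivative of $\Theta$ is $O(\epsilon)$ in $\cF$. Since $\Theta_{zzzz}=-\alpha\Theta_{zzz}$, the other terms add up to $-(v^a+\alpha)\Theta_{zzz}$, where $v^a$ is the second component of $U^a$. The factor $v^a+\alpha$ and its gradient are $O(\epsilon(1+z))$, and $\Theta_{zzz}$ decays like $e^{-4\kappa z}$.
\end{proof}

\section{Stationary Modes of the Boundary Layer}
In this section $k>0$. We allow complex $\sigma$, provided that $m:=\sigma_w-\sigma_e$ is real and $\Im\sigma_e\le0$. Write $\cA=\partial_z^2+\partial_z-k^2$.

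In the variable $e^{-z}$, equation \eqref{OS} has a regular singular point at $z=\infty$. Its Frobenius solutions behave like $e^{\pm kz}$ and $e^{-\mu_\pm z}$, where
\begin{equation*}
\mu_\pm=\tfrac12\pm\sqrt{\tfrac14+k^2+ik\sigma_e},\qquad \Re\mu_-<0,\qquad \Re\mu_+>\max(1,k).
\end{equation*}
Thus the bounded solutions form a two-dimensional space. For each of them, $\phi$ decays exponentially, while $\omega$, $\chi:=\phi'+k\phi$, and their derivatives are $O(e^{-z})$. This justifies the integrations by parts below.

If $\phi(0)=0$, then $\int\phi\bar\omega$ is real. Testing \eqref{OS} with the classical multiplier $e^z\bar\omega$ therefore gives
\begin{equation}\label{arnold}
\int e^z\bigl(|\omega'|^2+k^2|\omega|^2\bigr)\le-\Re\bigl(\omega'(0)\bar\omega(0)\bigr).
\end{equation}
Hence a bounded solution with $\phi(0)=\omega(0)=0$ vanishes. So there is a unique bounded solution with $\phi(0)=0$ and $\omega(0)=1$, and we set
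\begin{equation*}
D(k,\sigma)=\phi'(0).
\end{equation*}
The function $D$ is continuous. It vanishes exactly when there is a \emph{resonant mode}, that is, a nonzero bounded solution with $\phi(0)=\phi'(0)=0$.

\subsection{Absence of resonance}
\begin{proposition}\label{nores}
If $D(k,\sigma)=0$, then $|m|>7+2k^2$. If in addition $\sigma$ is real, then $\sigma_w\sigma_e<0$.
\end{proposition}

\begin{proof}
Let $\phi$ be a resonant mode.

\noindent\textit{1}. We have $\omega=(\partial_z-k)\chi$ and
\begin{equation*}
\sU\omega-\sU''\phi=(\partial_z-k)(\sU\chi-\sU'\phi)-2k\sU'\phi .
\end{equation*}
Inverting $\partial_z-k$ from infinity, we obtain
\begin{equation}\label{chi}
\cA\chi=ik\bigl[\sU\chi+me^{-z}(\phi-2k\tilde\phi)\bigr],\qquad \tilde\phi(z)=\int_z^\infty e^{-(1+k)(z'-z)}\phi(z')\,dz'.
\end{equation}
Test \eqref{chi} with $e^z\bar\chi$, using $\chi(0)=0$. Extend $\phi$ by zero to $z<0$, and let $\hat\phi$ be its unitary Fourier transform. Then $\hat\chi=(k+i\xi)\hat\phi$, and $\tilde\phi$ has transform $\hat\phi/(1+k-i\xi)$. Plancherel's identity yields
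\begin{equation}\label{id1}
-\int e^z\bigl(|\chi'|^2+k^2|\chi|^2\bigr)=ik\Bigl[\sigma_e\int e^z|\chi|^2+m\int\mathfrak s(\xi)|\hat\phi|^2\,d\xi\Bigr],
\end{equation}
where
\begin{equation*}
\mathfrak s(\xi)=\xi^2+k^2-k-i\xi+\frac{2k}{1+k-i\xi}.
\end{equation*}
The real part of $\mathfrak s$ increases with $\xi^2$, so
\begin{equation}\label{symbol}
\Re\mathfrak s\ge\mathfrak s(0)=\frac{k(1+k^2)}{1+k}>0,\qquad |\Im\mathfrak s|=|\xi|\Bigl(1-\frac{2k}{(1+k)^2+\xi^2}\Bigr)\le|\xi| .
\end{equation}

\noindent\textit{2}. Since $k|\xi|\le\frac12(k^2+\xi^2)$, the real part of \eqref{id1} gives
\begin{equation*}
\int e^z\bigl(|\chi'|^2+k^2|\chi|^2\bigr)\le\frac{|m|}{2}\int|\chi|^2 .
\end{equation*}
Let $j>3.8$ be the first positive zero of the Bessel function $J_1$. The function $w=e^{-z/2}J_1(je^{-z/2})$ is positive for $z>0$, vanishes at $0$, and solves $-(e^zw')'=\frac14j^2w$. Hence $\int e^z|\chi'|^2\ge\frac14j^2\int|\chi|^2$, and $|m|>7+2k^2$ follows.

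\noindent\textit{3}. Suppose that $\sigma$ is real and $\sigma_w\sigma_e\ge0$. Conjugating \eqref{OS} replaces $\sigma$ by $-\sigma$, so we may assume $\sigma_w,\sigma_e\ge0$. If $m>0$, the imaginary part of \eqref{id1} contradicts \eqref{symbol}.

If $m<0$, then $\sU>0$ for $z>0$, and $\sU'=-\sU''>0$. The quotient $Q=\phi/\sU$ is smooth up to $z=0$, with $Q(0)=0$ and $\sU(0)Q'(0)=0$. When \eqref{OS} is tested with $\bar Q$, the right side is purely imaginary. On the left side,
\begin{align*}
\Re\int\phi''''\bar Q&=\sU'(0)|Q'(0)|^2+\int\bigl(\sU|Q''|^2-2\sU''|Q'|^2+\tfrac12\sU''''|Q|^2\bigr),\\
\Re\int\phi'''\bar Q&=\int\bigl(-\tfrac32\sU'|Q'|^2+\tfrac12\sU'''|Q|^2\bigr),\\
-\Re\int(2\phi''+\phi')\bar Q&=\int\bigl(2\sU|Q'|^2-(\sU''+\tfrac12\sU')|Q|^2\bigr).
\end{align*}
It follows that
\begin{equation*}
\sU'(0)|Q'(0)|^2+\int\sU\bigl(|Q''|^2+2k^2|Q'|^2+k^4|Q|^2\bigr)+\frac12\int\sU'\bigl(|Q'|^2+k^2|Q|^2\bigr)=0 .
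\end{equation*}
Thus $\phi=0$, a contradiction.
\end{proof}

\subsection{Tollmien--Schlichting resonance}
For small $r>0$, set
\begin{equation*}
R=r^{-23/4},\qquad \sigma(c)=\bigl(-Rc,\,R(1-c)\bigr),\qquad \Pi=\{c\in\mathbb C:|c|\le r,\ \Im c\ge0\}.
\end{equation*}
Then $\sU=R(V-c)$ with $V=1-e^{-z}$, and $m=-R$. We write $\lambda=kR$.

\begin{proposition}\label{TS}
For all sufficiently small $r$ there are $0<k_1<k_2$ with the following properties. All zeros of $D(k,\sigma(c))$ in $(0,\infty)\times[-r,r]$ lie in the interior of the rectangle $[k_1,k_2]\times[-r,r]$. The winding number of $D$ along the boundary of this rectangle is $\pm1$.
\end{proposition}

\begin{proof}
Here constants are independent of $r$, $k$, and $c$. Put $L=\log(1/r)$ and $\varsigma=r^{1/16}$.

\noindent\textit{1. Range of resonant wave numbers.} Let $\phi$ be a resonant mode with $c\in\Pi$. By Proposition \ref{nores}, $k<k_2:=R^{1/2}$. Suppose $k\le r$, and put
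\begin{equation*}
N^2=\int e^z|\omega'+\omega|^2=\int e^z|\omega'|^2-|\omega(0)|^2,\qquad J=\int e^{-(1+k)z}\phi .
\end{equation*}
The boundary conditions give $\int e^{-kz}\omega=0$. Hence $\omega(0)=-\int e^{-kz}(\omega'+\omega)$ and $|\omega(0)|\le N$. Integrating successively, we find
\begin{equation*}
|\omega|+|\chi|\le CNe^{-z/2},\qquad |\phi'|\le CN,\qquad |\phi|\le CN\min(z^2,1).
\end{equation*}
In particular $N>0$. Note that $\cA\chi=\omega'+(1+k)\omega+k\chi$. So \eqref{chi} at $z=0$ reads $\omega'(0)+(1+k)\omega(0)=2ik\lambda J$. Inserting this in \eqref{arnold} gives $N^2\le kN^2+2k\lambda|J|N$, and therefore
\begin{equation}\label{NJ}
N\le4k^2R|J| .
\end{equation}
Since $|J|\le CN$, we first obtain $\lambda\ge R^{1/2}/C$. Then \eqref{chi} shows that
\begin{equation*}
V^2(\phi/V)'=V\phi'-V'\phi=(i\lambda)^{-1}(\omega'+\omega)+O(rN).
\end{equation*}
For $z\le r^{1/2}$ we have $|\phi/V|\le Cr^{1/2}N$. Integrating from $r^{1/2}$ gives, for all $z$,
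\begin{equation*}
|\phi/V|\le CN\bigl(r^{1/2}+\lambda^{-1}r^{-3/4}+rz\bigr).
\end{equation*}
Thus $|J|\le Cr^{1/2}N$, and \eqref{NJ} improves to $k>k_1:=r^{21/8}/C$. We have shown that
\begin{equation}\label{range}
D(k,\sigma(c))\ne0\quad\text{for }c\in\Pi,\ k\notin(k_1,k_2).
\end{equation}

\noindent\textit{2. The equation on a complex ray.} Now let $c=re^{i\vartheta}$ with $0\le\vartheta\le\pi$, and let $k\in[k_1,k_2]$. The length $\ell=(\lambda r)^{-1/2}$ satisfies
\begin{equation}\label{small}
\ell/r+(1+k)\ell\le C\varsigma .
\end{equation}
We solve \eqref{OS} on the ray $\Gamma=\{z=se^{-i\pi/8}:s\ge0\}$. Primes still denote $z$-derivatives. On $\Gamma$ we have $|\arg V|\le\pi/8$, and $\Im V\le-s/C$ for $s\le1$. Consequently
\begin{equation*}
|V-c|\asymp d:=r+\min(s,1),\qquad -\pi\le\arg(V-c)\le\pi/4 .
\end{equation*}
Put $q=i\lambda(V-c)$ and $W=V''/(V-c)$, so that $|W^{(j)}|\le Ce^{-s/2}d^{-1-j}$ for $j\le2$. With $\phi=e^{-kz}f$ and $\tilde\cA=\partial_z^2+(1-2k)\partial_z-k$, equation \eqref{OS} becomes
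\begin{equation}\label{system}
f''-2kf'-Wf=\rho,\qquad (\tilde\cA-q)\rho=-\tilde\cA(Wf).
\end{equation}
We use the norm $\|\rho\|=\int(\ell+s)|\rho|\,ds$.

The first equation, with $f(\infty)=B$, is the Volterra equation
\begin{equation*}
f(z)=B+\int_z^\infty\frac{1-e^{-2k(z'-z)}}{2k}\,(Wf+\rho)(z')\,dz'.
\end{equation*}
Its kernel is bounded by $|z'|$. Also $\|W\|\le C$ and $\int|W|\,ds\le CL$. By Gr\"onwall's inequality there is a unique bounded solution $f=B\varphi+\mathcal V\rho$, and
\begin{equation}\label{volt}
\sup|f|\le C\Bigl(|B|+\int s|\rho|\,ds\Bigr),\qquad |f'|\le\frac{C(|B|+\|\rho\|)}{\ell+s},\qquad |f'(0)|\le CL\sup|f|+\int|\rho|\,ds .
\end{equation}
Eliminating $f''$ gives
\begin{equation*}
\tilde\cA(Wf)=\bigl(W''+(1-2k)W'+W^2-kW\bigr)f+(2W'+W)f'+W\rho .
\end{equation*}
By \eqref{small} and \eqref{volt},
\begin{equation}\label{source}
\|\tilde\cA(Wf)/q\|\le C\Bigl(\frac1{\lambda r^2}+\frac k{\lambda r}\Bigr)(|B|+\|\rho\|)\le C\varsigma\ell\,(|B|+\|\rho\|).
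\end{equation}

\noindent\textit{3. A right inverse of $\tilde\cA-q$.} Let $\nu=q^{1/2}$, with $\arg\nu=\frac\pi4+\frac12\arg(V-c)$. Then
\begin{equation*}
\Re(e^{-i\pi/8}\nu)\ge|\nu|/3,\qquad |\nu|\ge1/(C\ell),\qquad |\nu'|\le C\varsigma|\nu|^2 .
\end{equation*}
Given $F$, solve $\rho_1'-\nu\rho_1=F$ from infinity, and then $\rho'+\nu\rho=\rho_1$ with $\rho(0)=0$. We have
\begin{equation*}
\tfrac{d}{ds}|\rho_1|\ge\tfrac13|\nu||\rho_1|-|F|,\qquad \tfrac d{ds}|\rho|\le-\tfrac13|\nu||\rho|+|\rho_1| .
\end{equation*}
Multiply these by $(K\ell+s)|\nu|^{-2}$ and $(K\ell+s)|\nu|^{-1}$, respectively. For a large fixed $K$, the logarithmic derivatives of both weights are at most $|\nu|/6$ in modulus. Integration by parts gives $\|\rho\|+\|\rho'/\nu\|\le C\|F/q\|$. Moreover,
\begin{equation*}
(\tilde\cA-q)\rho-F=-\nu'\rho+(1-2k)\rho'-k\rho ,
\end{equation*}
and the right side, divided by $q$, has norm at most $C\varsigma\|F/q\|$. A Neumann series yields a right inverse $\mathcal S$ of $\tilde\cA-q$ with $\|\mathcal SF\|\le C\|F/q\|$.

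\noindent\textit{4. Slow and fast modes.} Let $\mu=\nu(0)=\ell^{-1}e^{i(\vartheta/2-\pi/4)}$. Since $|q-\mu^2|\le\lambda s$, we have
\begin{equation*}
\|e^{-\mu z}\|\le C\ell^2,\qquad \|q^{-1}(\tilde\cA-q)e^{-\mu z}\|\le C\varsigma\ell^2 .
\end{equation*}
By \eqref{source}, the equation
\begin{equation*}
\rho=B'e^{-\mu z}-\mathcal S\bigl[B'(\tilde\cA-q)e^{-\mu z}+\tilde\cA(Wf)\bigr],\qquad f=B\varphi+\mathcal V\rho,
\end{equation*}
is solved by contraction. Its solution satisfies \eqref{system} and depends continuously on $(k,\vartheta)$.

For $(B,B')=(1,0)$ we get $\|\rho\|\le C\varsigma\ell$, and a solution $f_{\rm s}$ with
\begin{equation*}
f_{\rm s}(0)=\varphi(0)+O(\varsigma\ell),\qquad f_{\rm s}'(0)=\varphi'(0)+O(\varsigma).
\end{equation*}
For $(B,B')=(0,1)$ we get $\|\rho-e^{-\mu z}\|\le C\varsigma\ell^2$. Also
\begin{equation*}
(\mu^2+2k\mu)\mathcal Ve^{-\mu z}=e^{-\mu z}+\mathcal V(We^{-\mu z}),\qquad \|We^{-\mu z}\|\le C\ell^2/r\le C\varsigma\ell .
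\end{equation*}
So the corresponding solution $f_{\rm f}$ satisfies
\begin{equation*}
f_{\rm f}(0)=\mu^{-2}(1+O(\varsigma)),\qquad f_{\rm f}'(0)=-\mu^{-1}(1+O(\varsigma)).
\end{equation*}

The functions $e^{-kz}f_{\rm s}$ and $e^{-kz}f_{\rm f}$ are independent, decay on $\Gamma$, and extend to entire solutions of \eqref{OS}. Since $\lambda\gg1+k^2$, we have $\mu_\pm=\pm\sqrt{i\lambda}\,(1+o(1))$. Thus the same two Frobenius solutions decay on $\Gamma$ and on $\R_+$, and the other two grow at different rates. Our two functions therefore span the bounded solutions on $\R_+$.

The combination $e^{-kz}(f_{\rm f}(0)f_{\rm s}-f_{\rm s}(0)f_{\rm f})$ is nonzero and vanishes at $0$. Its vorticity at $0$ is nonzero by \eqref{arnold}. Hence $D$ is a continuous nonvanishing multiple of
\begin{equation}\label{E}
E:=f_{\rm s}(0)-f_{\rm s}'(0)\frac{f_{\rm f}(0)}{f_{\rm f}'(0)}=\varphi(0)+\frac{\varphi'(0)}{\mu}+O(\varsigma L\ell).
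\end{equation}
Here we used $|\varphi'(0)|\le CL$, which follows from \eqref{volt}.

\noindent\textit{5. The inviscid solution.} Let $\varphi_*$ be the function $\varphi$ for $c=0$. Since $\int s|W-V''/V|\,ds\le CrL$, estimate \eqref{volt} gives $\varphi(0)=\varphi_*(0)+O(rL)$. Expanding in powers of $e^{-z}$ shows that $\varphi_*={}_2F_1(a_+,a_-;1+2k;e^{-z})$, where $a_\pm=k\pm\sqrt{1+k^2}$. By Gauss's summation formula,
\begin{equation*}
\varphi_*(0)=\frac{\Gamma(1+2k)}{\Gamma(1+a_+)\Gamma(1+a_-)} .
\end{equation*}
This is positive for $k>0$ and tends to $1$ as $k\to\infty$. So, for any fixed $k_0>0$ and small $r$, we have $E\ne0$ whenever $k\ge k_0$.

For $k\le k_0\le1$, we use the identity $(1-c)\varphi=V-c+2k\mathcal V(V')$. With \eqref{volt} it gives $\varphi=V+O(k+r)$ and $\varphi'(0)=1+O(r+kL)$. Integrating
\begin{equation*}
\bigl[e^{-2kz}\bigl((V-c)\varphi'-V'\varphi\bigr)\bigr]'=2ke^{-2kz}V'\varphi
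\end{equation*}
along $\Gamma$, we find
\begin{equation*}
\varphi(0)=-c\varphi'(0)+2k\int_\Gamma e^{-(1+2k)z}\varphi\,dz=k-c+O\bigl(k^2+r(k+r)L\bigr).
\end{equation*}
Thus \eqref{E} becomes
\begin{equation}\label{disp}
E=k-c+\ell e^{i(\pi/4-\vartheta/2)}+O\bigl(k^2+r(k+r)L+(\varsigma+k)L\ell\bigr).
\end{equation}

\noindent\textit{6. The winding number.} Fix $k_0$ small, and then take $r$ small. Let $k\le k_0$. If $k\notin(r/2,2r)$ or $\vartheta=\pi$, then $|k-c|\ge(k+r)/3$, and \eqref{disp} gives $|E-(k-c)|<|k-c|/2$. If $k\in[r/2,2r]$ and $\vartheta=0$, then $\ell\asymp r^{15/8}$. The error in \eqref{disp} is then $o(\ell)$, so $\Im E>0$.

Hence all zeros of $E$ lie in the interior of $[r/2,2r]\times[0,\pi]$. On the boundary of this rectangle, the segment from $E$ to $k-re^{i\vartheta}+ir^2$ avoids $0$. The latter function has exactly one zero in the rectangle, and it is nondegenerate. So $D$ has winding number $\pm1$ along the boundary of $[k_1,k_2]\times[0,\pi]$, and $D\ne0$ for $c=\pm r$. Finally, by \eqref{range}, on the sides $k=k_1$ and $k=k_2$ we may deform the arc $|c|=r$ through $\Pi$ into the segment $[-r,r]$. This proves the proposition.
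\end{proof}

\section{{\it A Priori} Estimates for the Linear Problem}
For a constant $A\ge4\kappa$, let $\mathscr C$ be the convex class of operators
\begin{equation*}
\cL\phi=\Delta^2\phi-a\cdot\nabla\Delta\phi-b\cdot\nabla\phi,\qquad a_2\le-3\kappa,\qquad \|a\|_{C^{0,\gamma}}+\|e^{2\kappa z}b\|_{C^{0,\gamma}}\le A,
\end{equation*}
with real coefficients. The linearization of \eqref{scaled} at $\Psi$ has $a=\nabla^\perp\Psi$ and $b=-\nabla^\perp\Delta\Psi$. We consider no-slip and auxiliary boundary conditions:
\begin{align*}
\cP\phi&=(\cL\phi,\ \phi|_{z=0},\ \phi_z|_{z=0})\in\cY:=\cF\times C^{4,\gamma}\times C^{3,\gamma},\\
\cP'\phi&=(\cL\phi,\ \phi|_{z=0},\ \Delta\phi|_{z=0})\in\cY':=\cF\times C^{4,\gamma}\times C^{2,\gamma}.
\end{align*}
We call $\cL$ \emph{frozen}, with parameter $\sigma\in\R^2$, if it is the linearization at the flow $(\alpha\sU(\alpha z),-\alpha)$ for a constant $\alpha\ge4\kappa$.

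We will use that an operator with finite-dimensional kernel and closed range is semi-Fredholm, and that the index is constant along norm-continuous paths of such operators \cite[Chapter IV]{Kato}.

\subsection{Weighted H\"older estimate}
For $\nu\in\{\kappa,2\kappa\}$ we have $(\Delta-a\cdot\nabla)e^{-\nu z}\le-2\kappa^2e^{-\nu z}$. Suppose $\omega$ is bounded and tends to zero uniformly as $z\to\infty$. The maximum principle on the strips $0<z<M$ gives, as $M\to\infty$,
\begin{equation}\label{maxp}
\|e^{\nu z}\omega\|_{L^\infty}\le\|\omega(\cdot,0)\|_{L^\infty}+\kappa^{-2}\|e^{\nu z}(\Delta-a\cdot\nabla)\omega\|_{L^\infty}.
\end{equation}
The Dirichlet Green function $\mathcal G$ of the half-plane satisfies $\int_\R|\mathcal G|\,dX'=\min(z,z')$. So, for bounded $\phi$,
\begin{equation}\label{green}
\|\phi\|_{L^\infty}\le\|\phi(\cdot,0)\|_{L^\infty}+\kappa^{-2}\|e^{\kappa z}\Delta\phi\|_{L^\infty}.
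\end{equation}

\begin{lemma}\label{basic}
There are $C,M$ such that, for all $\cL\in\mathscr C$ and $\phi\in\cX$,
\begin{equation}\label{apriori}
\|\phi\|_\cX\le C\Bigl(\|\cP\phi\|_\cY+\sup_{z\le M}|\phi|\Bigr).
\end{equation}
Consequently, if $\cL_n\in\mathscr C$, $\|\phi_n\|_\cX=1$, and $\cP_n\phi_n\to0$, then along a subsequence there are $X_n$ such that the translates of $a_n,b_n,\phi_n$ by $X_n$ converge locally. The limits satisfy $0\ne\phi\in\cX$ and $\cP\phi=0$. The same statements hold for $\cP'$.
\end{lemma}

\begin{proof}
The local Schauder estimates of \cite{ADN} bound $\|\phi\|_{C^{4,\gamma}}$ by $C(\|\cP\phi\|+\|\phi\|_{L^\infty})$, for either boundary condition. Combine this with \eqref{green}, with \eqref{maxp} for $\omega=\Delta\phi$, and with the interior Schauder estimate for $\omega$. The result is
\begin{equation*}
\|\phi\|_\cX\le C\bigl(\|\cP\phi\|+\|\Delta\phi(\cdot,0)\|_{L^\infty}+\|e^{-\kappa z}\nabla\phi\|_{L^\infty}\bigr).
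\end{equation*}
The part of the last term coming from large $z$ is absorbed on the left. Interpolation on a strip then gives \eqref{apriori}. For the second statement, choose $X_n$ where the supremum in \eqref{apriori} is nearly attained, and apply the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{lemma}\label{liouville}
Let $\cL$ be frozen. Then $\cP'$ is injective on $\cX$. If $\sigma\notin\Sigma$, then $\cP$ is also injective.
\end{lemma}

\begin{proof}
By scaling, take $\alpha=1$. Replacing $\partial_X$ by $ik$ gives \eqref{OS} with two boundary conditions. View this as an operator $\cP(k):C_b^4(\R_+)\to C_b(\R_+)\times\mathbb C^2$, which is polynomial in $k$.

For real $k\ne0$ it is a compact perturbation of a constant coefficient problem with two characteristic roots on each side of the imaginary axis. So it is Fredholm of index zero. It is injective by \eqref{arnold} in the case of $\cP'$, and by $\sigma\notin\Sigma$ in the case of $\cP$; negative $k$ follow by conjugation. Hence $\cP(k)^{-1}$ is smooth for $k\ne0$.

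If $\cP\phi=0$, the Fourier transform of the bounded map $X\mapsto\phi(X,\cdot)\in C_b^4(\R_+)$ is therefore supported at $k=0$. Thus $\phi$ is independent of $X$, and $\phi=C_1+C_2e^{-z}$. Either pair of boundary conditions gives $\phi=0$.
\end{proof}

\subsection{Invertibility}
\begin{proposition}\label{iso}
Let $\cL_n\in\mathscr C$. Suppose that every local limit of $X$-translates of a subsequence is frozen, with $\sigma\notin\Sigma$. Then, for large $n$, $\cP_n:\cX\to\cY$ is an isomorphism, and the inverses are uniformly bounded. The same holds for $\cP_n'$ without the restriction on $\sigma$. In particular, this applies to a single frozen operator.
\end{proposition}

\begin{proof}
\noindent\textit{1}. For $N\ge1$, let $\cL_{n,N}$ be obtained by replacing $X$ with $N\sin(X/N)$ in the coefficients. This substitution is $1$-Lipschitz. So the hypothesis also holds for $\cL_{n,N_n}$, for any sequence $N_n$. Lemmas \ref{basic} and \ref{liouville} give, by contradiction,
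\begin{equation}\label{unif}
\|\phi\|_\cX\le C\|\cP_n\phi\|_\cY,\qquad \|\phi\|_\cX\le C\|\cP_{n,N}\phi\|_\cY
\end{equation}
for all large $n$ and all $N$.

\noindent\textit{2}. Restrict to $2\pi N$-periodic functions and coefficients. The last term in \eqref{apriori} is then compact. Since $\mathscr C$ is convex, all these problems are semi-Fredholm with the same index.

To compute it, take the frozen operator $\Delta^2+4\kappa\partial_z\Delta$, which satisfies \eqref{unif} by Step 1. For data with one Fourier mode $e^{ikX}$, solve first for $\Delta\phi$ and then for $\phi$. Then adjust the boundary values by $e^{-|k|z}$ and $e^{-\mu z}$, where $\mu=2\kappa+\sqrt{4\kappa^2+k^2}$. This gives a solution in $\cX$. General periodic data are bounded local limits of their Fej\'er means, so \eqref{unif} and the Arzel\`a--Ascoli theorem give a solution for them as well. The index is therefore zero. By \eqref{unif}, $\cP_{n,N}$ is invertible on periodic functions.

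\noindent\textit{3}. Given data in $\cY$, make the same substitution in them and solve the periodic problem. The solutions are bounded in $\cX$ by \eqref{unif}. A local limit as $N\to\infty$ solves the original problem. The proof for $\cP'_n$ is identical.
\end{proof}

By compactness and injectivity, these inverses are \emph{locally continuous}: they map bounded, locally convergent sequences to locally convergent ones.

\subsection{Index of a transition layer}
In this subsection $\kappa=1/8$, and $\cL_\sigma$ is the frozen operator with $\alpha=1$. For $g\in C^{2,\gamma}(\R)$, let $S_\sigma g\in\cX$ solve $\cP'_\sigma\phi=(0,0,g)$, and put $\cD_\sigma g=\partial_zS_\sigma g|_{z=0}$.

Let $\sigma^\circ=(\sigma_e,\sigma_e)$. By Propositions \ref{nores} and \ref{iso}, $\cD_{\sigma^\circ}:C^{2,\gamma}\to C^{3,\gamma}$ is an isomorphism. Define $T_\sigma=\cD_{\sigma^\circ}^{-1}\cD_\sigma-I$.

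\begin{lemma}\label{kernel}
The operator $T_\sigma$ is convolution with a real function $h_\sigma\in L^1(\R)$ that depends continuously on $\sigma$. It maps $L^\infty$ to $C^{0,\gamma}$, and $C^{j,\gamma}$ to $C^{j+1,\gamma}$. Its symbol satisfies
\begin{equation*}
\hat h_\sigma(0)=0,\qquad 1+\hat h_\sigma(k)=D(k,\sigma)/D(k,\sigma^\circ)\quad(k>0).
\end{equation*}
For $\sigma=\sigma(r)$ as in Proposition \ref{TS}, the function $1+\hat h_\sigma$ has no zero on $\R$, and its winding number is $\pm2$.
\end{lemma}

\begin{proof}
We have $(\cL_\sigma-\cL_{\sigma^\circ})\phi=me^{-z}\partial_X(\phi-\Delta\phi)$. The $X$-derivative of this expression is still bounded from $\cX$ to $\cF$. Taking difference quotients in
\begin{equation*}
\cP'_{\sigma^\circ}(S_\sigma-S_{\sigma^\circ})g=\bigl(-(\cL_\sigma-\cL_{\sigma^\circ})S_\sigma g,\,0,\,0\bigr)
\end{equation*}
shows that $T_\sigma:C^{2,\gamma}\to C^{3,\gamma}$ is bounded and norm-continuous in $\sigma$.

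The operator $T_\sigma$ is translation invariant and locally continuous. So its $j$-th inhomogeneous Littlewood--Paley block is a convolution. The norm of this block on $L^\infty$, which is the $L^1$ norm of its kernel, is at most $C2^{-j}$. Summing over $j$ gives $h_\sigma$, its continuity, and the mapping properties. The symbol is found by applying $T_\sigma$ to $e^{ikX}$, and by noting that $S_\sigma1=e^{-z}-1$ for every $\sigma$.

Thus $1+\hat h_\sigma(k)$ is continuous on $[0,\infty]\times\R^2$ and equals $1$ at $k=0$ and $k=\infty$. For $\sigma\notin\Sigma$, let $w(\sigma)$ be its winding number over $[0,\infty]$. By Proposition \ref{nores}, the point $\sigma(-r)$, which lies in the positive quadrant, is joined to the diagonal outside $\Sigma$. Hence $w(\sigma(-r))=0$. Proposition \ref{TS} then gives $w(\sigma(r))=\pm1$. Since $h_\sigma$ is real, the half-line $k<0$ contributes the same amount.
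\end{proof}

Fix $r$ small, and put $\beta_0=R(1-r)$. Let $\cL_0$ and $\cL_1$ be the frozen operators with parameters $(\beta_0,\beta_0)$ and $\sigma(r)=(\beta_0-R,\beta_0)$, and let $\cK=\cL_1-\cL_0$. Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on one component of $\{|X|\ge1\}$ and to $0$ on the other. Set
\begin{equation*}
\cM=\cL_0+\theta(X)\cK ,
\end{equation*}
and let $\cP_*$ be the corresponding no-slip operator.

\begin{proposition}\label{index}
For one of the two orientations of $\theta$, the operator $\cP_*:\cX\to\cY$ is Fredholm of index $-2$.
\end{proposition}

\begin{proof}
\noindent\textit{1}. Let $\cP_t'$ correspond to $\cL_0+t\theta\cK$, for $0\le t\le1$. For each $t$ there is $n$ such that
\begin{equation*}
\|\phi\|_\cX\le n\Bigl(\|\cP'_t\phi\|+\sup_{|X|+z\le n}|\phi|\Bigr).
\end{equation*}
Otherwise Lemma \ref{basic} would apply with $|X_n|\to\infty$. The limit operator would be frozen, contradicting Lemma \ref{liouville}. So each $\cP'_t$ is semi-Fredholm. Since $\cP_0'$ is invertible, $\cP_1'$ has index zero.

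The two traces in $\cP'$ are jointly surjective. Hence $\cM:\cX_{00}\to\cF$ has index zero, where $\cX_{00}=\{\phi\in\cX:\phi=\Delta\phi=0\text{ on }z=0\}$.

\noindent\textit{2}. Put $Sg=S_0((1-\theta)g)+S_1(\theta g)$, where the subscripts refer to $\cL_0$ and $\cL_1$. Then $Sg=0$ and $\Delta Sg=g$ on $z=0$, and
\begin{equation*}
\cM Sg=\theta\cK S_0((1-\theta)g)-(1-\theta)\cK S_1(\theta g).
\end{equation*}
We claim that $\cM S:C^{2,\gamma}\to\cF$ is compact. It suffices to consider a bounded sequence $g_n$ tending locally to zero.

For any $X_n\in\operatorname{supp}\theta$, the translates of $(1-\theta)g_n$ by $X_n$ tend locally to zero. By local continuity, so do the translates of $S_0((1-\theta)g_n)$, with their derivatives up to order four. Hence the first term tends to zero uniformly on each strip $z\le M$. It is bounded in $e^{-z}C^{1,\gamma}$, so it tends to zero in $\cF$. The second term is treated in the same way.

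\noindent\textit{3}. The trace $\phi|_{z=0}$ is surjective, so we may compute the index of $\cP_*$ on its kernel, which is $\cX_{00}\oplus S(C^{2,\gamma})$. By Step 2, $\cP_*$ is block triangular there, up to a compact operator. Its diagonal blocks are $\cM|_{\cX_{00}}$ and
\begin{equation*}
\cD_0(1-\theta)+\cD_1\theta=\cD_0(I+T\theta),\qquad T=T_{\sigma(r)} .
\end{equation*}
It remains to find the index of $I+T\theta$ on $C^{2,\gamma}$.

\noindent\textit{4}. We use Krein's theorem \cite{Krein}. If $h\in L^1(\R)$ and $1+\hat h$ has no zero, then the Wiener--Hopf operators with symbol $1+\hat h$ on $L^\infty(\R_+)$ and $L^\infty(\R_-)$ are Fredholm. Their indices are the winding number of $1+\hat h$ and its negative, in some order.

On $L^\infty(\R)$, the operator $I+T\mathbf 1_{\R_\pm}$ is triangular, and its diagonal blocks are the identity and one of these operators. Replacing $\mathbf 1_{\R_\pm}$ by $\theta$ is a compact perturbation. By Lemma \ref{kernel}, one orientation gives index $-2$ on $L^\infty$.

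Finally, $T\theta$ gains regularity. So $(I+T\theta)g\in C^{2,\gamma}$ implies $g\in C^{2,\gamma}$, and every $g\in L^\infty$ is congruent to $(-T\theta)^3g\in C^{2,\gamma}$ modulo the range. The kernels and cokernels on $L^\infty$ and on $C^{2,\gamma}$ therefore agree.
\end{proof}

\section{Existence and Nonexistence for the Nonlinear Problem}

\subsection{Bounded solutions}
The next lemma places every solution near $U_P^\epsilon$ in our function space. Its Liouville argument follows the idea of Koch, Nadirashvili, Seregin, and \v Sver\'ak \cite{KNSS}.

\begin{lemma}\label{bounded}
Let $U=(u,v)=\nabla^\perp\Psi$ be a solution of the first equation in \eqref{scaled}. Assume $v\le-3\kappa$ and $\|U\|_{L^\infty}+\|U(\cdot,0)\|_{C^{3,\gamma}}\le A$. Then
\begin{equation*}
\|U\|_{C^{3,\gamma}}+\|e^{2\kappa z}\Delta\Psi\|_{C^{2,\gamma}}\le C(A,\kappa).
\end{equation*}
If $\Psi^*$ is any function for which these two norms are finite and $(\Psi-\Psi^*)(\cdot,0)$ is bounded, then $\Psi-\Psi^*=\phi+tz$ with $\phi\in\cX$ and $t\in\R$.
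\end{lemma}

\begin{proof}
The function $\Delta^2\Psi$ is a sum of second derivatives of entries of the bounded matrix $U\otimes U$. Apply the local $W^{2,p}$ and Schauder estimates for the Dirichlet problem for $\Delta^2$ \cite{ADN} to $\Psi$ minus a constant, on unit balls and half-balls. A bootstrap bounds $\|U\|_{C^{3,\gamma}}$.

The vorticity $\varpi=\Delta\Psi$ solves $\Delta\varpi=U\cdot\nabla\varpi$. Suppose that $M=\limsup_{z\to\infty}\sup_X\varpi$ is positive. Translating to infinity gives a bounded flow in $\R^2$ whose vorticity attains its maximum $M$. By the strong maximum principle this vorticity is identically $M$. This contradicts Stokes' theorem on large discs. The same argument applies to $-\varpi$, so $\varpi\to0$ uniformly as $z\to\infty$. Now \eqref{maxp} with $\nu=2\kappa$ and the interior Schauder estimate give the second bound.

For the last statement, subtract from $\Psi-\Psi^*$ the Green potential of its Laplacian and the Poisson integral of its trace. Both are bounded. What remains is harmonic, vanishes on $z=0$, and grows at most linearly. By reflection it equals $tz$.
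\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{exist}
Assume \eqref{reg} and \eqref{nonres}. For small $\epsilon$, problem \eqref{scaled} has a solution $\Psi=\Psi^a+\phi$ with $\|\phi\|_\cX\le C\epsilon$. Its velocity satisfies \eqref{far}. There is $\delta>0$, independent of small $\epsilon$, such that no other solution of \eqref{nse}, \eqref{far} lies within $\delta$ of $U^\epsilon_P$ in $L^\infty$.
\end{proposition}

\begin{proof}
\noindent\textit{1}. For small $\epsilon$, the linearizations $\cL_\epsilon$ at $\Psi^a$ belong to a fixed class $\mathscr C$. Let $\epsilon_n\to0$ and $X_n\in\R$. Along a subsequence, $(\alpha,\beta,u_e)(\epsilon_nX_n)$ converges. The translates of $\cL_{\epsilon_n}$ then converge locally to a frozen operator, whose parameter is outside $\Sigma$ by \eqref{nonres}. Proposition \ref{iso} gives $\|\cP_\epsilon^{-1}\|\le C$ for small $\epsilon$.

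The remainder system is
\begin{equation*}
\cP_\epsilon\phi=\bigl(-\mathcal R+\nabla^\perp\phi\cdot\nabla\Delta\phi,\ 0,\ -\epsilon G_y(\epsilon X,0)\bigr).
\end{equation*}
We have $\|\nabla^\perp\phi\cdot\nabla\Delta\psi\|_\cF\le C\|\phi\|_\cX\|\psi\|_\cX$. By Proposition \ref{approx}, the contraction principle gives a solution with $\|\phi\|_\cX\le C\epsilon$. Condition \eqref{far} follows from \eqref{graddecay} and from the bound $|G_x|+|G_y|\le C/y$.

\noindent\textit{2}. Suppose uniqueness fails. Then there are $\epsilon_n\to0$ and solutions $\tilde U_n=\nabla^\perp\tilde\Psi_n$ of \eqref{nse}, \eqref{far}, different from the solutions $\nabla^\perp\Psi_n$ of Step 1, with $\|\tilde U_n-U_P^{\epsilon_n}\|_{L^\infty}\to0$. By Lemma \ref{bounded}, \eqref{graddecay}, and \eqref{far}, the difference $\psi_n=\tilde\Psi_n-\Psi_n$ belongs to $\cX$.

It solves $\cP_n\psi_n=0$, where the coefficients are $a=\tilde U_n$ and $b=-\nabla^\perp\Delta\Psi_n$. By Lemma \ref{bounded} these operators lie in a fixed class $\mathscr C$. Their translates have the same limits as in Step 1. Proposition \ref{iso} gives $\psi_n=0$ for large $n$, a contradiction.
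\end{proof}

\begin{remark}\label{rem-opt}
By \eqref{graddecay}, $U^\epsilon-U^0=\epsilon(G_y,-G_x)+O(\epsilon^2)$ on compact subsets of $\Omega$. So the rate $\epsilon$ is attained unless $\eta/\alpha$ is constant.

Next, let $U^0$ be any bounded Euler flow with $v^0\le-\lambda_0$ and boundary data as in \eqref{reg}. Suppose there are solutions with $\|U^\epsilon-U_P^\epsilon\|_{L^\infty}\to0$. By Lemma \ref{bounded}, their vorticity in the original variables is $O(\epsilon^{-1}e^{-2\kappa y/\epsilon})$. Hence $U^0$ is irrotational.
\end{remark}

\subsection{Generic nonexistence}
Take $r$, $R$, $\beta_0$, and $\theta$ as in Proposition \ref{index}, with $\lambda_0=1/2$. Let $\mathscr D$ be the Fr\'echet space of smooth pairs $d=(d_0,d_1)$ supported in $[-1,1]$. To $d$ we attach the data
\begin{equation}\label{data}
\alpha=1+d_0',\qquad \beta=\beta_0-R\theta+d_1,\qquad \Psi^0=x+\beta_0y+P_y*d_0,
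\end{equation}
where $P_y$ is the Poisson kernel. Put $U_*=(\beta_0-R\theta(x)e^{-y/\epsilon},-1)$.

Given $0<\delta\le1/8$, let $\mathscr O\subset\mathscr D$ be a small open $C^5$ ball about $0$, of radius at most $1$. We choose it so that, for $d\in\mathscr O$ and all $\epsilon$,
\begin{equation}\label{O}
\alpha\ge\tfrac12,\qquad u_e>0,\qquad \beta\ge-2ru_e,\qquad \|U_P^\epsilon-U_*\|_{L^\infty}\le\delta .
\end{equation}
A solution with $d\in\mathscr O$ and $\epsilon\le1$ is called \emph{close} if $\|U^\epsilon-U_*\|_{L^\infty}\le2\delta$. By Lemma \ref{bounded} and \eqref{graddecay}, a close solution has the form
\begin{equation*}
\Psi=X+(\beta_0+t)z+\phi,\qquad \phi\in\cX,\qquad |t|\le2\delta,
\end{equation*}
and \eqref{far} holds exactly when $t=0$. Problem \eqref{scaled} becomes $\mathcal N(\phi,\epsilon,t,d)=0$, where
\begin{equation*}
\mathcal N=\Bigl(\Delta^2\phi-\nabla^\perp\Psi\cdot\nabla\Delta\phi,\ \ \phi|_{z=0}-\epsilon^{-1}d_0(\epsilon X),\ \ \phi_z|_{z=0}+t+(R\theta-d_1)(\epsilon X)\Bigr)\in\cY .
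\end{equation*}
This map is $C^1$ when $d$ ranges over a finite-dimensional affine space.

For $n\in\mathbb N$, let $\mathcal J$ be one of the two segments
\begin{equation}\label{segments}
[1/n,1]\times\{0\},\qquad \{1/n\}\times[-2\delta,2\delta].
\end{equation}
Let $\mathscr B_{\mathcal J}$ be the set of $d\in\mathscr O$ that admit a close solution with $(\epsilon,t)\in\mathcal J$.

\begin{proposition}\label{generic}
If $\delta$ is sufficiently small, independently of $n$, then $\mathscr B_{\mathcal J}$ is closed and nowhere dense in $\mathscr O$.
\end{proposition}

\begin{proof}
\noindent\textit{1. The index at a close solution.} Since $\cP_*$ is Fredholm, there are a compact set $K\subset\overline\Omega$ and a constant $C_*$ with
\begin{equation*}
\|\psi\|_\cX\le C_*\bigl(\|\cP_*\psi\|_\cY+\|\psi\|_{L^\infty(K)}\bigr).
\end{equation*}
Let $\Psi$ and $\tilde\Psi$ be close solutions with viscosities at least $1/n$. Let $\cL$ have coefficients $a=\nabla^\perp\tilde\Psi$ and $b=-\nabla^\perp\Delta\Psi$. The bounds of Lemma \ref{bounded} are independent of $n$ and $\delta$.

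For $|X|\ge n$, the field $U_*$ is the shear flow that defines $\cM$ there. By interpolation, $a$ and $e^{\kappa z}b$ differ there from the corresponding coefficients of $\cM$ by $o(1)$ in $C^{0,\gamma}$, as $\delta\to0$. The same is true for $z\ge M(\delta)$, by exponential decay. So, for small $\delta$, a cutoff gives
\begin{equation*}
\cL=\cM+\cA_1+\cA_2,\qquad \|\cA_1\|_{\cX\to\cF}\le1/(2C_*).
\end{equation*}
Here $\cA_2$ has order three, and its coefficients are bounded in $C^{0,\gamma}$ and supported in a compact set depending only on $n$ and $\delta$. Enlarging $K$, we get
\begin{equation}\label{proper}
\|\psi\|_\cX\le C\bigl(\|\cP\psi\|_\cY+\|\psi\|_{C^{3,\gamma}(K)}\bigr).
\end{equation}
The same estimate holds along the segment from $\cM$ to $\cL$. Hence $\cP$ has index $-2$. In particular, $\partial_\phi\mathcal N$ has index $-2$ at every close solution.

\noindent\textit{2. Compactness.} Consider close solutions with $(\epsilon_j,t_j)\in\mathcal J$ and $d^j\to d\in\mathscr O$. By Lemma \ref{bounded} and \eqref{green}, the $\phi_j$ are bounded in $\cX$. Along a subsequence, $(\epsilon_j,t_j)\to(\epsilon,t)$, and $\phi_j$ converges locally in $C^4$ to a close solution $\phi$ with data $d$.

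The difference $\psi_j=\phi_j-\phi$ solves $\cL_j\psi_j=(t_j-t)\partial_X\Delta\phi$, with $\cL_j$ as in Step 1. Its boundary data tend to zero. By \eqref{proper}, $\phi_j\to\phi$ in $\cX$. Thus $\mathscr B_{\mathcal J}$ is closed, and the close solutions over a fixed $d$ form a compact set.

\noindent\textit{3. Transversality.} Let $\cP=\partial_\phi\mathcal N$ at a close solution. Its coefficients are smooth, since the data are. We claim that
\begin{equation}\label{transv}
\operatorname{Ran}\cP+\partial_d\mathcal N(\mathscr D)=\cY .
\end{equation}
Let $\cY_c\subset\cY$ be the space of smooth compactly supported triples. Write $\operatorname{Ran}\cP+\cY_c=\operatorname{Ran}\cP\oplus\cY_1$, with $\cY_1\subset\cY_c$ of finite dimension. Each element of $\cY$ is the local limit of a bounded sequence in $\cY_c$. By the open mapping theorem, this sequence can be written as $\cP\psi_j+y_j$ with $\psi_j\in\cX$ and $y_j\in\cY_1$ bounded. Passing to a local limit shows that $\operatorname{Ran}\cP+\cY_c=\cY$.

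The left side of \eqref{transv} is closed, because $\operatorname{Ran}\cP$ has finite codimension. So it suffices to show that a functional $\Lambda\in\cY^*$ which annihilates it vanishes on $\cY_c$.

Define a distribution $\psi$ on $\R^2$ by $\psi(F)=\Lambda(F|_\Omega,0,0)$. It vanishes for $z<0$. Extend $a$ and $b$ smoothly, and let $\Omega'=\Omega\cup\{|X|<1/\epsilon\}$. For a test function in $\Omega'$, the two traces on $z=0$ form an element of $\partial_d\mathcal N(\mathscr D)$. Hence $\cL^*\psi=0$ in $\Omega'$, that is,
\begin{equation*}
\Delta\psi=\zeta-\nabla\cdot(a\psi),\qquad \Delta\zeta=-\nabla\cdot(b\psi),
\end{equation*}
where the first equation defines $\zeta$. By elliptic regularity, $(\psi,\zeta)$ is smooth in $\Omega'$.

Aronszajn's theorem \cite{Aron} states that a vector function which satisfies $|\Delta\mathbf w|\le C(|\mathbf w|+|\nabla\mathbf w|)$ locally in a connected open set, and vanishes on an open subset, vanishes identically. Thus $\psi=0$ in $\Omega'$.

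Now let $(F,g_0,g_1)\in\cY_c$. Take $\phi=g_0+g_1z+g_4z^4$ times a cutoff in $z$, choosing $g_4(X)$ so that $F-\cL\phi=0$ on $z=0$. Then $F-\cL\phi$ is a limit in $\cF$ of functions in $C_c^\infty(\Omega)$. Therefore $\Lambda(F,g_0,g_1)=\Lambda(F-\cL\phi,0,0)=0$. This proves \eqref{transv}.

\noindent\textit{4. Dimension count.} Fix $d^*\in\mathscr B_{\mathcal J}$. Surjectivity is an open condition. By Step 2, we can therefore find one finite-dimensional space $\mathscr D_1\subset\mathscr D$ for which \eqref{transv} holds, with $\mathscr D_1$ in place of $\mathscr D$, at every close solution over $d^*$ with $(\epsilon,t)\in\mathcal J$.

Restrict $\mathcal N$ to $d\in d^*+\mathscr D_1$, and to $(\epsilon,t)$ on the line containing $\mathcal J$. At each of these solutions its differential is surjective, with index $-2+1+\dim\mathscr D_1$. So its zero set is locally a $C^1$ manifold of dimension $\dim\mathscr D_1-1$. The projection of such a manifold to $d^*+\mathscr D_1$ has Lebesgue measure zero.

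By Step 2, finitely many of these manifolds contain all close solutions with $(\epsilon,t)\in\mathcal J$ and $d\in d^*+\mathscr D_1$ near $d^*$. Hence $d^*$ is not an interior point of $\mathscr B_{\mathcal J}$.
\end{proof}

\section{Proof of Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
The set $\{\sigma_w\sigma_e\ge0\}\cup\{|\sigma_w-\sigma_e|\le7\}$ is closed, and it misses $\Sigma$ by Proposition \ref{nores}. So \eqref{explicit} implies \eqref{nonres}. Propositions \ref{approx} and \ref{exist} give the solution, the error bound, and uniqueness. The pressure is recovered because $\Omega$ is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $r\le\tau/2$ small enough for Proposition \ref{TS}, and $\delta$ as in Proposition \ref{generic}. There are countably many segments \eqref{segments}. By Baire's theorem, some $d\in\mathscr O$ lies outside all the sets $\mathscr B_{\mathcal J}$.

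The data \eqref{data} have the stated properties by \eqref{O}. Also by \eqref{O}, every solution within $\delta$ of $U_P^\epsilon$ is close. The first family of segments then gives (1), and the second gives (2).
\end{proof}

\end{document}
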